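\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\no}[1]{\left\| #1 \right\|}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The complex Ginzburg-Landau equation on a finite interval]{A short proof of Hadamard well-posedness for the complex Ginzburg-Landau equation on a finite interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mantzavinos, \"Ozsar{\i} and Y{\i}lmaz on the local well-posedness of the complex Ginzburg-Landau equation on a finite interval, with inhomogeneous Dirichlet-Neumann data in fractional Sobolev spaces. First, one lemma on decaying exponentials controls both the initial and the boundary data. Next, we measure the nonlinearity in a norm that is preserved by Lipschitz maps, and obtain the space and time estimates for the forcing from the same geometric series. No fractional chain rule is needed, so the result holds for every power $p>0$. Finally, we identify the time scale on which the size estimate is valid.
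\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the open-loop problem for the complex Ginzburg-Landau (CGL) equation,
\begin{equation}\label{cgl}
\begin{aligned}
&u_t-(\nu+i\alpha)u_{xx}-\gamma u+(\kappa+i\beta)|u|^pu=0,\quad (x,t)\in(0,L)\times(0,T),\\
&u(x,0)=u_0(x),\\
&u(0,t)=a(t),\quad u_x(L,t)=b(t),
\end{aligned}
\end{equation}
with $\nu,\kappa,p>0$, $\alpha,\beta\in\R$ and $\gamma\ge0$. For an interval $J$, the space $H^r(J)$ consists of the restrictions of functions in $H^r(\R)$ and carries the infimum norm. For $\frac12<s<\frac52$ we set
\[
m=\frac{2s+1}{4},\qquad \theta=\frac{5-2s}{4}=\frac32-m\in(0,1),\qquad Q=[0,L]\times[0,T],
\]
and we look for solutions in
\[
X_T^s=C_t([0,T];H_x^s(0,L))\cap C_x([0,L];H_t^m(0,T)),
\]
normed by the sum of the two suprema.

Mantzavinos, \"Ozsar{\i} and Y{\i}lmaz \cite[Theorem 1.1]{MOY} proved that \eqref{cgl} is well-posed in $X_T^s$ for $s\ne\frac32$, under conditions that link $p$ to $s$. They went on to study global solutions and boundary stabilization, which we do not discuss. Their proof follows the unified transform approach of \cite{FHM}, which had been applied to a reaction-diffusion equation with Dirichlet data in \cite{HMY}. They derive a contour integral formula and split the linear problem into a boundary value problem and two Cauchy problems. Each of the three is estimated separately in $x$ and in $t$, with several cases for the forced Cauchy problem, and a fractional chain rule closes the iteration.

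Our proof rests on two observations. First, the waves $e^{ikx-(\nu+i\alpha)k^2t}$ generated by the initial datum and the waves $e^{i\tau t-\mu(\tau)x}$ generated by the boundary data have the same form, with $x$ and $t$ exchanged. One lemma therefore covers both. Second, the equation gains two derivatives in $x$ and one in $t$. Since $s<2+\frac12$ and $m<1+\frac12$, the forcing needs only half a derivative in each variable. We measure that half derivative by first differences, as in the Nikolskii space $B^{1/2}_{2,\infty}$. This norm tolerates jumps, so the forcing can be extended by zero and has no traces to correct. It also makes the nonlinear estimate a pointwise inequality.

The individual tools are not new. Transforming in time is the classical method for parabolic problems \cite{AV,LM}, and Theorem \ref{hom-t} below belongs in substance to that theory. For its use in nonlinear problems with nonzero boundary data, see \cite{BSZ,LZZ}. Lemma \ref{exp-l} is a form of Hardy's $L^2$ bound for the Laplace transform \cite{Ha}, which is also central in \cite{FHM,HMY,MOY}, and we share with those works the subtraction of a whole-line solution. The action of Lipschitz maps on Besov spaces of order below one is standard \cite{RS}. Contracting in a weak norm on a ball of a stronger one is Kato's device \cite{Ka}. For the Cauchy problem, the extent to which parabolic smoothing compensates for a rough power is determined in \cite{PT}. The contribution here is the way these tools are combined, in particular in Theorem \ref{forced-t}.

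\medskip
\noindent\textbf{Main result.} Solutions are understood in the usual weak sense, recalled in Definition \ref{sol-d}.

\begin{theorem}[Hadamard well-posedness]\label{main-t}
Let $s\in(\frac12,\frac32)\cup(\frac32,\frac52)$, $p>0$ and $T_0>0$. There are constants $\mathcal B,C,c>0$, depending only on $s,p,L,T_0$ and the coefficients, with the following property. Let $0<T\le T_0$, and let $u_0\in H^s(0,L)$, $a\in H^{\frac{2s+1}4}(0,T)$, $b\in H^{\frac{2s-1}4}(0,T)$ satisfy
\begin{equation}\label{comp}
u_0(0)=a(0),\qquad\text{and}\qquad u_0'(L)=b(0)\ \text{ if } s>\tfrac32.
\end{equation}
Denote by $\rho$ the sum of the three norms of the data, and suppose that
\begin{equation}\label{life}
\sqrt T\,\rho^p\le c.
\end{equation}
Then \eqref{cgl} has a solution $u\in X_T^s$. It is unique in $C(Q)$, and hence in $C_t([0,T];H_x^s(0,L))$. The map $(u_0,a,b)\mapsto u\in X_T^s$ is continuous on the set of such data, and
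\begin{equation}\label{size}
\no{u}_{X_T^s}\le\mathcal B\rho+C\,T^\theta\rho^{p+1}.
\end{equation}
In particular, $\no{u}_{X_T^s}\le2\mathcal B\rho$ if $s<\frac32$, and also if $s>\frac32$ and $T^\theta\rho^p\le c$.
\end{theorem}

Since $\rho$ does not increase when $T$ decreases, the conditions on $T$ can be met for data of any size.

\begin{remark}[Comparison with \cite{MOY}]\label{comp-r}
The restrictions on $p$ in \cite{MOY} are removed. As there, $\mathcal B$ is the constant of the unforced linear estimate, and we do not track its numerical value. Up to constants, the time condition in \cite{MOY} is \eqref{life} for $s<\frac32$, and the stronger condition $(\sqrt T+T^{\frac4{2s+5}})\rho^p\le c$ for $s>\frac32$. Thus existence, uniqueness, continuity and \eqref{size} hold on the whole time range of \cite{MOY}.

One exponent differs. For $s>\frac32$, the bound $2\mathcal B\rho$ is stated in \cite{MOY} on that whole range, whereas we require $T^\theta\rho^p\le c$. Section \ref{sharp-s} shows that this requirement is necessary if $\mathcal B$ is to stay bounded as $T\to0$. If that is not required, \eqref{life} and \eqref{size} give the linear bound $(\mathcal B+Cc\,T^{\theta-1/2})\rho$ throughout.
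\end{remark}

\noindent\textbf{Structure.} Section \ref{dec-s} splits the solution into two parts, which are estimated in Sections \ref{hom-s} and \ref{forced-s}. Theorem \ref{main-t} is proved in Section \ref{lwp-s}. Section \ref{sharp-s}, which the proof does not use, contains the example behind Remark \ref{comp-r}.

\section{Well-posedness of the open-loop problem}

We write $z=\nu+i\alpha$, $\jb\xi=1+|\xi|$ and $\widehat\phi(\xi)=\int_\R e^{-i\xi y}\phi(y)\,dy$. For functions of $(x,t)$, the transform is taken in $t$. Constants implicit in $\lesssim$ may depend on $T_0$, but not on $T\le T_0$ or on the data.

Besides the Sobolev embedding and interpolation between Sobolev spaces, we quote one fact \cite[Chapter 1, Section 11]{LM}. If $0\le r<\frac32$, $r\ne\frac12$, and $\phi\in H^r(\R)$, with $\phi(0)=0$ when $r>\frac12$, then
\begin{equation}\label{cut}
\no{\mathbf 1_{(0,\infty)}\phi}_{H^r(\R)}\lesssim\no{\phi}_{H^r(\R)}.
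\end{equation}

\subsection{Linear decomposition}\label{dec-s}

The functions
\[
e_j(x)=\sqrt{2/L}\,\sin(k_jx),\qquad k_j=\frac{(2j-1)\pi}{2L},\qquad j\ge1,
\]
form an orthonormal basis of $L^2(0,L)$ and satisfy $e_j(0)=e_j'(L)=0$. Put $\lambda_j=k_j^2$ and $\phi_j=\int_0^L\phi\,e_j\,dx$. Green's formula reads
\begin{equation}\label{green}
(\phi'')_j=-\lambda_j\phi_j+e_j'(0)\phi(0)+e_j(L)\phi'(L).
\end{equation}

\begin{definition}[Solution]\label{sol-d}
Let $f\in C(Q)$. A function $u\in C(Q)$ solves $u_t-zu_{xx}-\gamma u=f$ with data $(u_0,a,b)$ if $u(\cdot,0)=u_0$ and, as distributions on $(0,T)$,
\begin{equation}\label{modes}
u_j'+(z\lambda_j-\gamma)u_j=z\big(e_j'(0)a+e_j(L)b\big)+f_j,\qquad j\ge1.
\end{equation}
For problem \eqref{cgl} we take $f=-(\kappa+i\beta)|u|^pu$.
\end{definition}

Integrating against a test function of $t$ turns the equation into a two-point boundary value problem in $x$. By \eqref{green}, the system \eqref{modes} is therefore equivalent to the equation in distributions together with both boundary conditions as distributions in $t$. For given $f$ and data, \eqref{modes} determines $u$. In particular, the linear solution formula through which solutions are defined in \cite{MOY} represents this same function.

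Multiplication by $e^{\pm(\gamma+1)t}$ is bounded on each $H^r(0,T)$, uniformly in $T\le T_0$, and preserves \eqref{comp}. Replacing $u,a,b$ by their products with $e^{-(\gamma+1)t}$ thus changes only the constants in Theorem \ref{main-t}. So it suffices to treat
\begin{equation}\label{red}
u_t-zu_{xx}+u=F(u),\qquad F(u)=-(\kappa+i\beta)e^{p(\gamma+1)t}|u|^pu.
\end{equation}

For $f\in C(Q)$, the solution of $w_t-zw_{xx}+w=f$ with zero data is
\begin{equation}\label{duh}
Df=\sum_{j\ge1}w_j(t)e_j(x),\qquad w_j(t)=\int_0^te^{-(1+z\lambda_j)(t-t')}f_j(t')\,dt'.
\end{equation}
Since $|w_j|\lesssim\min(T,j^{-2})\no f_\infty$, the series converges uniformly and
\begin{equation}\label{sup}
\no{Df}_\infty\lesssim\sqrt T\no f_\infty.
\end{equation}
If $\ell$ solves $\ell_t-z\ell_{xx}+\ell=0$ with data $(u_0,a,b)$, then $u\in C(Q)$ solves \eqref{red} with these data exactly when
\begin{equation}\label{fix}
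u=\ell+DF(u).
\end{equation}

\subsection{Estimates for the homogeneous linear problem}\label{hom-s}

\begin{lemma}[Decaying exponentials]\label{exp-l}
Let $d,c_0>0$, and let $\mu:\R\to\mathbb C$ be continuous with $c_0\jb\xi^d\le\re\mu(\xi)\le|\mu(\xi)|\lesssim\jb\xi^d$. Let $r\ge0$ and $\sigma=dr+\frac{1-d}2$. Then
\[
P_\mu\phi(q,y)=\frac1{2\pi}\int_\R e^{i\xi q-\mu(\xi)y}\,\widehat\phi(\xi)\,d\xi,\qquad q\in\R,\ y>0,
\]
belongs to $C_y([0,\infty);H_q^\sigma(\R))\cap C_q(\R;H_y^r(0,\infty))$, with both supremum norms $\lesssim\no\phi_{H^\sigma(\R)}$.
\end{lemma}

\begin{proof}
The first assertion follows from $|e^{-\mu y}|\le1$ and dominated convergence. For the second, let $0\le n\le r$ be integers and put $E=e^{-c_0\jb\xi^dy}$. By scaling,
\[
\int_\R E\jb\xi^{\frac d2-1}d\xi\lesssim y^{-\frac12},\qquad \int_0^\infty E\,y^{-\frac12}dy\lesssim\jb\xi^{-\frac d2}.
\]
The Cauchy-Schwarz inequality and the first bound give
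\[
|\partial_y^nP_\mu\phi|^2\lesssim\Big(\int_\R E\jb\xi^{dr}|\widehat\phi|\,d\xi\Big)^2\lesssim\int_\R E\,y^{-\frac12}\jb\xi^{2dr+1-\frac d2}|\widehat\phi|^2d\xi.
\]
Integrating in $y$ and using the second bound, we get $\no{\partial_y^nP_\mu\phi(q,\cdot)}_{L^2(0,\infty)}\lesssim\no\phi_{H^\sigma}$. Since $\sigma$ is affine in $r$, interpolation gives the estimate for all $r\ge0$. Continuity in $q$ follows from the continuity of translations in $H^\sigma(\R)$.
\end{proof}

We shall apply the lemma with $d=2$, and with $d=\frac12$ and the principal root
\begin{equation}\label{mu}
\mu(\tau)=\sqrt{(1+i\tau)/z}.
\end{equation}
This root is admissible because $|\arg\mu|\le\frac\pi4+\frac12|\arg z|<\frac\pi2$. It also satisfies
\begin{equation}\label{den}
|1+e^{-2\mu L}|\ge1-e^{-2c_0L}>0.
\end{equation}

\begin{theorem}[Homogeneous problem]\label{hom-t}
Let $s$ be as in Theorem \ref{main-t}, and let the data satisfy \eqref{comp}. Then $\ell$ exists and $\no\ell_{X_T^s}\lesssim\rho$.
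\end{theorem}

\begin{proof}
Extend $u_0$ to $U_0\in H^s(\R)$ with at most twice the norm, and let $U(x,t)=P_{1+z\xi^2}U_0(x,t)$. This function is smooth for $t>0$ and satisfies $U_t-zU_{xx}+U=0$ and $U(\cdot,0)=U_0$. Lemma \ref{exp-l} with $d=2$, applied to $U_0$ with $(r,\sigma)=(m,s)$ and to $U_0'$ with $(r,\sigma)=(m-\frac12,s-1)$, gives
\[
\no U_{X_T^s}+\no{U_x(L,\cdot)}_{H^{m-1/2}(0,T)}\lesssim\rho.
\]

By \eqref{comp}, the function $g=a-U(0,\cdot)$ vanishes at $t=0$, and so does $h=b-U_x(L,\cdot)$ when $m-\frac12>\frac12$. Extend both from $(0,T)$ to $\R$ with at most twice their norms, and multiply by $\mathbf 1_{(0,\infty)}$. By \eqref{cut}, the resulting functions, still called $g$ and $h$, satisfy $\no g_{H^m(\R)}+\no h_{H^{m-1/2}(\R)}\lesssim\rho$.

With $\mu$ as in \eqref{mu}, define $A$ and $B$ by
\[
\widehat A=\frac{\widehat g-e^{-\mu L}\,\widehat h/\mu}{1+e^{-2\mu L}},\qquad
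\widehat B=\frac{e^{-\mu L}\,\widehat g+\widehat h/\mu}{1+e^{-2\mu L}},
\]
and set $v(x,t)=P_\mu A(t,x)+P_\mu B(t,L-x)$. By \eqref{den}, the norms of $A$ and $B$ in $H^m(\R)$ are $\lesssim\rho$. Lemma \ref{exp-l} with $d=\frac12$ and $(r,\sigma)=(s,m)$ gives $\no v_{X_T^s}\lesssim\rho$, and shows that $v$ is bounded on $[0,L]\times\R$.

The transform $\widehat v=\widehat Ae^{-\mu x}+\widehat Be^{-\mu(L-x)}$ satisfies $z\widehat v_{xx}=(1+i\tau)\widehat v$, $\widehat v(0,\tau)=\widehat g$ and $\widehat v_x(L,\tau)=\widehat h$. Hence \eqref{green} yields
\[
v_j'+(1+z\lambda_j)v_j=z\big(e_j'(0)g+e_j(L)h\big)\quad\text{on }\R.
\]
For $t<0$ the right side vanishes, so the bounded function $v_j$ is a multiple of $e^{-(1+z\lambda_j)t}$ there and must be zero. Thus $v(\cdot,0)=0$, and $\ell=U+v$ is the required solution.
\end{proof}

\subsection{Estimates for the forced linear problem}\label{forced-s}

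For a continuous function $\phi$ on a compact interval, \emph{extended by zero} to $\R$, let
\[
[\phi]=\no\phi_\infty+\sup_{\delta>0}\delta^{-\frac12}\no{\phi(\cdot+\delta)-\phi}_{L^2(\R)}.
\]
For $f\in C(Q)$, let
\[
\no f_Y=\sup_{t\in[0,T]}[f(\cdot,t)]+\sup_{x\in[0,L]}[f(x,\cdot)].
\]

\begin{lemma}[Nonlinear estimates]\label{non-l}
For $\frac12<s<\frac52$, $p>0$ and $u,v\in C(Q)$,
\[
\no u_Y\lesssim\no u_{X_T^s},\qquad \no{F(u)}_Y\lesssim\no u_Y^{p+1},\qquad
|F(u)-F(v)|\lesssim\max(|u|,|v|)^p|u-v|.
\]
\end{lemma}

\begin{proof}
Let $\phi=\mathbf 1_J\Phi$, where $J$ is a compact interval and $\Phi\in H^r(\R)$ with $r>\frac12$. Then
\[
\no{\phi(\cdot+\delta)-\phi}_{L^2}\le\no{\Phi(\cdot+\delta)-\Phi}_{L^2}+\sqrt{2\delta}\no\Phi_\infty\lesssim\sqrt\delta\no\Phi_{H^r},
\]
by Plancherel's theorem, the inequality $|e^{i\xi\delta}-1|^2\le2|\xi|\delta$ and the Sobolev embedding. So $[\phi]\lesssim\no\phi_{H^r(J)}$ uniformly in $J$. As $s,m>\frac12$, the first estimate follows.

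The map $\zeta\mapsto|\zeta|^p\zeta$ vanishes at $0$ and has Lipschitz constant $(p+1)M^p$ on the disc $|\zeta|\le M$. This gives the third estimate, and also $[|\phi|^p\phi]\le(p+1)[\phi]^{p+1}$. The second estimate follows, because $[\phi\psi]\le[\phi][\psi]$ and $[e^{p(\gamma+1)t}]\lesssim1$ on $[0,T]$.
\end{proof}

\begin{theorem}[Forced problem]\label{forced-t}
Let $\frac12<s<\frac52$, the value $s=\frac32$ included. If $f\in C(Q)$ and $\no f_Y<\infty$, then $Df\in X_T^s$ and
\begin{equation}\label{forced}
\no{Df}_{X_T^s}\lesssim T^\theta\no f_Y.
\end{equation}
Moreover, if $f^{(n)}\to0$ uniformly and $\sup_n\|f^{(n)}\|_Y<\infty$, then $Df^{(n)}\to0$ in $X_T^s$.
\end{theorem}

\begin{proof}
Let $w=Df$, and let $R$ run over $1,2,4,\dots$. For each of the two norms in $X_T^s$, we split $w$ into pieces of norm $\lesssim R^{-\theta}\min(1,TR)\no f_Y$. This suffices, since $0<\theta<1$ implies
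\begin{equation}\label{geo}
\sum_RR^{-\theta}\min(1,TR)\lesssim T^\theta.
\end{equation}

\smallskip
\noindent\textit{Space estimate.} Let $\Pi_R$ be the orthogonal projection onto the span of those $e_j$ with $R\le\lambda_j/\lambda_1<2R$. For continuous $\phi$ on $[0,L]$ we claim that
\begin{equation}\label{block}
\no{\Pi_R\phi}_{H^s}\lesssim R^{\frac s2}\no{\Pi_R\phi}_{L^2},\qquad \no{\Pi_R\phi}_{L^2}\lesssim R^{-\frac14}[\phi].
\end{equation}
The first bound holds for integer exponents because the derivatives of any fixed order of the $e_j$ are mutually orthogonal. It then holds for $s$ by interpolation.

For the second, take $\delta=(\lambda_1R)^{-1/2}<L$. The function $\phi(\cdot+\delta)-\phi$ is supported in $[-L,L]$, where the exponentials $e^{\pm ik_jx}$ are orthogonal. Bessel's inequality gives
\[
\sum_{j,\pm}|e^{\pm ik_j\delta}-1|^2\,|\widehat\phi(\pm k_j)|^2\le2L\delta\,[\phi]^2.
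\]
For the indices retained by $\Pi_R$ we have $1\le k_j\delta<\sqrt2$, so the first factor is bounded below. Since $|\phi_j|\lesssim|\widehat\phi(k_j)|+|\widehat\phi(-k_j)|$, the claim follows.

By \eqref{duh} and \eqref{block},
\[
\no{\Pi_Rw(t)}_{H^s}\lesssim R^{\frac s2}\int_0^te^{-\nu\lambda_1R(t-t')}\no{\Pi_Rf(t')}_{L^2}dt'
\lesssim R^{\frac s2-\frac14}\min(T,R^{-1})\no f_Y.
\]
The last expression equals $R^{-\theta}\min(1,TR)\no f_Y$, as required.

\smallskip
\noindent\textit{Time estimate.} Extend $f$ by zero for $t\notin[0,T]$, and use \eqref{duh} to define $w$ for all $t\in\R$. Then $\sum_j\no{w_j}_{L^1(\R)}<\infty$ and $\widehat w_j=\widehat f_j/(1+i\tau+z\lambda_j)$. So $\widehat w(\cdot,\tau)$ solves $z(\mu^2-\partial_x^2)\widehat w=\widehat f$ with zero Dirichlet-Neumann data, where $\mu$ is given by \eqref{mu}. That is,
\[
\widehat w(x,\tau)=\int_0^LG_\tau(x,y)\widehat f(y,\tau)\,dy,\qquad
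G_\tau(x,y)=G_\tau(y,x)=\frac{\sinh(\mu x)\cosh(\mu(L-y))}{z\mu\cosh(\mu L)}\quad(x\le y).
\]
Let $J_R=\{\tau:R\le\jb\tau<2R\}$. By \eqref{den}, we have $|G_\tau(x,y)|\lesssim R^{-1/2}e^{-c_0\sqrt R|x-y|}$ for $\tau\in J_R$. Also,
\begin{equation}\label{tblock}
\|\widehat f(y,\cdot)\|_{L^2(J_R)}\lesssim R^{-\frac12}\min(1,TR)\no f_Y.
\end{equation}
Indeed, the bound with $TR$ follows from $|\widehat f|\le T\no f_\infty$, and it settles the case $R=1$. For $R\ge2$ we have $|e^{i\tau/R}-1|\gtrsim1$ on $J_R$, so the bound with $1$ is Plancherel's theorem for $f(y,\cdot+R^{-1})-f(y,\cdot)$.

Minkowski's inequality now gives
\[
\no{\jb\tau^m\widehat w(x,\cdot)}_{L^2(J_R)}\lesssim R^{m-1}\min(1,TR)\no f_Y\int_\R e^{-c_0\sqrt R|x-y|}dy
\lesssim R^{-\theta}\min(1,TR)\no f_Y.
\]
This is the required bound for the piece of $w$ with transform $\mathbf 1_{J_R}\widehat w$.

\smallskip
\noindent\textit{Continuity.} Each space piece is continuous in $t$ with values in $H^s$, being a finite sum. Each time piece is continuous in $x$ with values in $H^m$, because $\widehat w$ is continuous and $J_R$ is bounded. By \eqref{geo} both series converge uniformly, so $w\in X_T^s$ and \eqref{forced} holds. Finally, the same formulas bound the $R$th piece of either kind by $C_R\no f_\infty$. The last assertion follows by dominated convergence in the sum over $R$.
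\end{proof}

\subsection{Local well-posedness}\label{lwp-s}

We now prove Theorem \ref{main-t}.

\smallskip
\noindent\textit{Existence.} By Theorem \ref{hom-t} and Lemma \ref{non-l}, $\no\ell_Y\le K\rho$ for a constant $K$. The set
\[
\mathcal M=\{u\in C(Q):\no u_Y\le2K\rho\}
\]
is closed in $C(Q)$, since $\no\cdot_Y$ is lower semicontinuous under uniform convergence. Let $u,v\in\mathcal M$. Lemma \ref{non-l}, estimate \eqref{forced} at the exponent $\frac32$, and \eqref{sup} give
\begin{align}
\no{DF(u)}_Y&\lesssim\no{DF(u)}_{X_T^{3/2}}\lesssim\sqrt T\rho^{p+1},\notag\\
\no{DF(u)-DF(v)}_\infty&\lesssim\sqrt T\max(\no u_\infty,\no v_\infty)^p\no{u-v}_\infty.\label{contr}
\end{align}
If $c$ in \eqref{life} is small enough, then $u\mapsto\ell+DF(u)$ maps $\mathcal M$ into itself and has Lipschitz constant at most $\frac12$ in the uniform norm. Its fixed point $u$ solves \eqref{fix}.

\smallskip
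\noindent\textit{Regularity and size estimate.} We have $\no{F(u)}_Y\lesssim\rho^{p+1}$. Applying Theorems \ref{hom-t} and \ref{forced-t} to the two terms of \eqref{fix} shows that $u\in X_T^s$ and proves \eqref{size}. The bounds by $2\mathcal B\rho$ follow after decreasing $c$, since $T^\theta\lesssim\sqrt T$ when $s<\frac32$.

\smallskip
\noindent\textit{Continuous dependence.} Consider a convergent sequence of data satisfying \eqref{comp} and \eqref{life}, with linear solutions $\ell^{(n)}$ and nonlinear solutions $u^{(n)}$. By linearity and Theorem \ref{hom-t}, $\ell^{(n)}\to\ell$ in $X_T^s$. By \eqref{contr} and the choice of $c$,
\[
\|u^{(n)}-u\|_\infty\le2\|\ell^{(n)}-\ell\|_\infty\to0.
\]
So $F(u^{(n)})-F(u)$ tends to zero uniformly and is bounded in $Y$. The last assertion of Theorem \ref{forced-t} and \eqref{fix} give $u^{(n)}\to u$ in $X_T^s$.

\smallskip
\noindent\textit{Uniqueness.} Let $u,v\in C(Q)$ be solutions with the same data, and let $t_0$ be the largest time up to which they agree. Suppose $t_0<T$. Since $u-v=D(F(u)-F(v))$, estimate \eqref{contr} applies on $[t_0,t_0+\varepsilon]$ with $\varepsilon$ in place of $T$. For small $\varepsilon$ it forces $u=v$ there, a contradiction. This completes the proof of Theorem \ref{main-t}. \qed

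\subsection{Sharpness of the time scale}\label{sharp-s}

Return to \eqref{cgl} with $a=b=0$ and $u_0=Ae_1$, where $A>0$, so that $\rho$ is a fixed multiple of $A$. Suppose that a solution satisfies $\no u_{X_T^s}\le MA$. In what follows, constants may depend on $M$. The embedding of $H^m(\R)$ in the H\"older space of exponent $m-\frac12=1-\theta$ gives
\[
|u(x,t)-Ae_1(x)|\lesssim AT^{1-\theta}\quad\text{on }Q.
\]
For small $T$, the function $u/A$ is therefore uniformly close to $e_1\ge0$. Equation \eqref{modes} with $j=1$ then yields
\[
\re u_1'\le-\frac\kappa2A^{p+1}\int_0^Le_1^{p+2}\,dx+O(A).
\]
Integrating over $(0,T)$, we find $A^{p+1}T\lesssim AT+AT^{1-\theta}$, and hence $T^\theta\rho^p\lesssim1$.

For $s>\frac32$ we have $\theta<\frac4{2s+5}$. Letting $A\to\infty$ with $T^{\frac4{2s+5}}\rho^p$ equal to a small constant makes $T^\theta\rho^p$ unbounded. Thus, in the restriction norms, a size estimate whose constant stays bounded as $T\to0$ requires the exponent $\theta$ in place of $\frac4{2s+5}$.

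\end{document}
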